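\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\score}{\operatorname{score}}

\title{An $8/5$ Cut-LP Guarantee for Matching Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Matching Augmentation Problem (MAP), a matching of free edges must be
extended to a 2-edge-connected spanning subgraph with as few unit-cost edges as
possible. The best previous guarantees are $59/33\approx1.788$ against the
standard cut relaxation, due to Alimi and M\"omke, and $13/8=1.625$ against the
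integral optimum, due to Garg, Hommelsheim, and Megow.

We improve both. We give a deterministic polynomial-time algorithm whose
solution costs at most
\[
 \frac85\,c(x^*)-\frac35,
\]
where $x^*$ is an optimum of the cut LP. Thus MAP has a $1.6$-approximation, and
the integrality gap of its cut LP is at most $1.6$.

The algorithm repeatedly contracts a subgraph, paying for it with vertex weights
and with the LP mass that the subgraph encloses. Such subgraphs are found near
the end of a longest alternating path. The analysis also permits a contraction
at a small loss, provided that a free edge leads from the subgraph into a
nontrivial component of the remaining graph. The bound extends to Forest
Augmentation at the minimum LP value.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of the \emph{Matching Augmentation Problem} (MAP) is a loopless
multigraph $G=(V,E)$ whose edges cost zero or one, where the zero-cost edges form
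a matching. The task is to find a cheapest 2-edge-connected spanning subgraph.
No edge may be used twice.

Two lines of work have brought the approximation ratio below two. Combinatorial
algorithms, compared with the integral optimum, have reached $13/8$~\cite{GHM}.
The LP-guided depth-first search of Bamas, Drygala, and Svensson~\cite{BDS} is
compared with the standard cut relaxation, and Alimi and M\"omke~\cite{AM}
recently bounded its cost by $\frac{59}{33}c(x^*)-\frac{25}{33}$. We show that
the cut relaxation supports a ratio below both of these.

\paragraph{Main result.}
Write $\ALG$ for the cost of the solution computed by the contraction algorithm
of Definition~\ref{def:alg}.

\begin{theorem}[main theorem]\label{thm:main}
On every feasible MAP instance with at least two vertices, the contraction
algorithm runs in deterministic polynomial time and finds a 2-edge-connected
spanning subgraph with
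\[
 \ALG\le\frac85\,c(x^*)-\frac35,
\]
where $x^*$ is an optimum of the cut LP. In particular, the integrality gap of
the cut LP for MAP is at most $8/5$.
\end{theorem}

The induction behind Theorem~\ref{thm:main} allows an arbitrary set of free
edges. It therefore also gives a bound for Forest Augmentation, which improves
the minimum-value corollary of~\cite{AM} from $59/33$ to $8/5$; see
Corollary~\ref{cor:fap}.

\subsection{Proof architecture}

We scale costs so that buying an edge costs five. The proof has four parts.

\paragraph{1. A potential with an exact contraction identity.}
In a graph without cut vertices, give weight three to each vertex that meets a
free edge and weight six to every other vertex. For a root $r$, the potential is
\[
 \Phi=w(V-r)+2c(x).
\]
For MAP it is at most $8c(x)-3$. Buying the $h$ unit-cost edges of a cycle $C$
and contracting it leaves a surplus of at least
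\[
 \val(C)=w(C)-6-5h+2\mu(C),
\]
where $\mu(C)$ is the LP cost of all edges with both ends on $C$.

\paragraph{2. Paths of maximum score.}
We consider paths from $r$ that use a free edge at every vertex that has one.
For a matching these are alternating paths. Suppose that the end of such a path
has all its neighbors on the path. The cycle closed at its earliest neighbor
then encloses one unit of LP mass, and it pays for itself if $h\ge4$. Only short
cycles remain to be examined.

\paragraph{3. A classification of path ends.}
By rerouting the last few edges of a best path, we find either an affordable
contraction or an \emph{open piece} of value at least $-2$. An open piece has a
free edge into a component of the remaining graph with at least two vertices.

\paragraph{4. Open pieces repay their deficit.}
If that component contains the root, the contracted vertex needs weight three
instead of six, which covers the loss. Otherwise we repeat the classification
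inside the component. There we recover the loss, find a contraction that is
affordable in the original graph, or descend to a smaller component.

\paragraph{Scope.}
The algorithm differs from that of~\cite{BDS}, and we make no new claim about
the LP-guided DFS. The proof is self-contained apart from polynomial-time
solvability of the cut LP. It uses no property of extreme points.

\paragraph{Organization.}
Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:alg} introduces
the potential and the algorithm, and Section~\ref{sec:identity} proves the
contraction identity. Sections~\ref{sec:paths} and~\ref{sec:ends} classify path
ends, and Section~\ref{sec:open} treats open pieces. Section~\ref{sec:main}
assembles the main theorem. Section~\ref{sec:fap} covers forests, and
Section~\ref{sec:discussion} lists what remains open.
Appendix~\ref{app:technical} gives running-time and multigraph details.

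\section{Related work and positioning}\label{sec:related}

\paragraph{MAP against the integral optimum.}
Cheriyan, Dippel, Grandoni, Khan, and Narayan~\cite{CDGKN} obtained the ratio
$7/4$. Cheriyan, Cummings, Dippel, and Zhu~\cite{CCDZ} lowered it to $5/3$, and
Garg, Hommelsheim, and Megow~\cite{GHM} to $13/8$. These algorithms remove
forbidden configurations, compute a minimum 2-edge-cover, and then cover its
bridges and glue its components. Our algorithm does not use a 2-edge-cover.

\paragraph{MAP against the cut LP.}
Bamas, Drygala, and Svensson~\cite{BDS} showed that the integrality gap is at
least $4/3$ and is bounded away from two. Azevedo~\cite{Azevedo} improved their
constant slightly. The closest predecessor of this paper is the $59/33$ bound of
Alimi and M\"omke~\cite{AM}, which rests on uplink packing duality and a bound on
the fractional support of an extreme point. Table~\ref{tab:prior} compares these
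results.

\begin{table}[t]
\centering\small
\caption{Guarantees for MAP. A ratio against the cut LP also holds against the
integral optimum.}\label{tab:prior}
\begin{tabular}{@{}lccl@{}}
\toprule
Result & Guarantee & Decimal & Benchmark\\
\midrule
Cheriyan et al.~\cite{CDGKN} & $7/4$ & $1.750$ & integral optimum\\
Cheriyan et al.~\cite{CCDZ} & $5/3$ & $1.667$ & integral optimum\\
Garg, Hommelsheim, and Megow~\cite{GHM} & $13/8$ & $1.625$ & integral optimum\\
Bamas et al.~\cite{BDS}; Azevedo~\cite{Azevedo} & $2-\Omega(1)$ & $>1.999$ & cut LP\\
Alimi and M\"omke~\cite{AM} & $59/33$ & $1.788$ & cut LP\\
This paper & $8/5$ & $1.600$ & cut LP\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Forest and path augmentation.}
Grandoni, Jabal Ameli, and Traub~\cite{GJT} and Hommelsheim~\cite{Hom} obtained
ratios slightly below two for an arbitrary free forest, measured against the
integral optimum. The regime in which the LP value equals the number of free
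components was considered in~\cite{BDS} for paths and in~\cite{AM} for forests.

\paragraph{Broader rounding context.}
Two recent results round the cut LP for weighted 2-edge-connectivity within a
factor below two. Fu, Klein, and Koh~\cite{FKK} do so when all coordinates are at
most $3/4-\varepsilon$. Hommelsheim and Kollenberg~\cite{HK} do so when the costs
are positive and have bounded aspect ratio. A general MAP instance satisfies
neither hypothesis.

\paragraph{Technical ingredients.}
Khuller, Raghavachari, and Young~\cite{KRY} contracted long cycles to approximate
strongly connected spanning subgraphs. Charging a contracted cycle to a cut that
it encloses is related to the tree carvings of Khuller and Vishkin~\cite{KV}, and
appears in the work of Zhao, Nagamochi, and Ibaraki~\cite{ZNI} and of
Grimmer~\cite{Grimmer}. Contractible subgraphs~\cite{HVV,GHM} play a similar role
relative to the integral optimum. Our reroutings are variants of P\'osa's
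rotations~\cite{Posa}, and the removal of cut vertices and parallel edges is
standard. The additions here are the potential for arbitrary free edges, the
treatment of open pieces, and the classification that these two make possible.

\section{The cut LP and the contraction algorithm}\label{sec:alg}

Contraction does not preserve matchings, so we allow any set $F\subseteq E$ of
zero-cost edges. As in~\cite{BDS,AM}, these edges are \emph{light} and the others
are \emph{heavy}. A \emph{solution} is a set $J$ of heavy edges for which
$(V,F\cup J)$ is 2-edge-connected. The cut LP is
\begin{equation}\label{eq:lp}
 \min\bigl\{c(x):=x(E\setminus F)\ :\ x\in[0,1]^E,\
 x(\delta(S))\ge2\text{ for }\emptyset\ne S\subsetneq V\bigr\}.
\end{equation}
It is solvable in polynomial time, since minimum cuts give a separation oracle.
Light coordinates can be raised for free, so a \emph{feasible} vector will always
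have $x_e=1$ on $F$.

A vertex is \emph{bare} if it meets no light edge. It is a \emph{leaf} if it
meets exactly one, and the other end of that edge is then its \emph{mate}. Let
$d(v)$ be the $x$-value of the heavy edges at $v$. The singleton cuts give
\begin{equation}\label{eq:degree}
 d(v)\ge1\quad\text{for a leaf},\qquad d(v)\ge2\quad\text{for a bare vertex}.
\end{equation}
We write $u\sim v$, and call $v$ a \emph{heavy neighbor} of $u$, if a heavy edge
joins them. The total value of such edges is $x(uv)$.

A \emph{block} is a connected multigraph with at least two vertices and no cut
vertex. A \emph{rooted block} comes with a root $r$ and a feasible vector $x$.
Within a rooted block, put
\[
 w(v):=\begin{cases}6,&v\text{ is bare},\\3,&\text{otherwise},\end{cases}
 \qquad
 \Phi(G):=w(V-r)+2c(x).
\]

\begin{theorem}[potential bound]\label{thm:potential}
For every rooted block $G$, a solution $J$ with $5|J|\le\Phi(G)$ can be found in
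polynomial time.
\end{theorem}

We first dispose of parallel edges.

\begin{lemma}[simple normalization]\label{lem:simple}
Let $G$ be a rooted block with at least three vertices and no two parallel light
edges. Form $G_0$ by keeping one edge of each parallel class, namely the light
edge if there is one. Then $G_0$ has the same vertex weights as $G$, and it has a
feasible vector of cost at most $c(x)$.
\end{lemma}
\begin{proof}
No light edge is deleted, so the weights agree. Consider the vectors $y\ge0$ on
$G_0$ that satisfy all cut constraints, are at least one on $F$, and have total
value at most $x(E)$. Summing $x$ over each parallel class gives such a vector.
Choose one that minimizes $\sum_e\max\{0,y_e-1\}$.

Suppose $y_e>1$ for some edge $e=ab$. If distinct tight sets $X,Y$ both contain
$a$ and avoid $b$, then
\[
 4=y(\delta(X))+y(\delta(Y))
 \ge y(\delta(X\setminus Y))+y(\delta(Y\setminus X))+2y_e>4,
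\]
because at least one difference is nonempty. So at most one tight cut contains
$e$. If there is none, decrease $y_e$ slightly. Otherwise that cut contains
another edge $f$, since $G_0$ has no bridge, and $y_f\le2-y_e<1$. Move a small
amount from $e$ to $f$. Both operations contradict the choice of $y$. Hence
$y\le1$, and $c(y)\le x(E)-|F|=c(x)$.
\end{proof}

A \emph{reduction of price $j$} replaces a rooted block $G$ by a possibly empty
list of rooted blocks $B_i$ with
\begin{equation}\label{eq:size}
 \sum_i\bigl(|V(B_i)|-1\bigr)<|V|-1,
\end{equation}
such that any solutions of the $B_i$, together with $j$ specified edges, form a
solution of $G$. Its \emph{gain} is $\Phi(G)-\sum_i\Phi(B_i)-5j$. Gains add when
a reduction is followed by a reduction of one of the $B_i$.

\begin{definition}[contraction algorithm]\label{def:alg}
Solve~\eqref{eq:lp}, split the input into its blocks, and root each of them.
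Process each rooted block as follows.
\begin{enumerate}[itemsep=1pt]
\item If it has two vertices, solve it optimally and stop.
\item If it has two parallel light edges, contract them. Otherwise pass to the
simple graph of Lemma~\ref{lem:simple}, solve its cut LP, and apply the reduction
of nonnegative gain given by Lemma~\ref{lem:progress}.
\item Process the resulting rooted blocks recursively.
\end{enumerate}
\end{definition}

\section{The exact contraction identity}\label{sec:identity}

Fix a rooted block $G$. The graph $G/K$ arises by identifying the vertex set $K$
to one vertex $k$ and deleting loops. A \emph{piece} is a set $K$ that induces a
connected subgraph, together with a set $J_K$ of heavy edges inside $K$, such
that adding $J_K$ to any solution of $G/K$ gives a solution of $G$. Let $\mu(K)$
be the $x$-value of \emph{all} heavy edges inside $K$. The \emph{value} of the
piece is
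\[
 \val(K):=w(K)-6-5|J_K|+2\mu(K).
\]
A single vertex is a piece. So is every 2-edge-connected subgraph, with $J_K$ its
set of heavy edges. In particular, every cycle is a piece.

\begin{lemma}[leaf absorption]\label{lem:absorb}
Let $K$ be a piece. Let $u\notin K$ be a leaf whose heavy neighbors lie in $K$
and whose mate does not. Then $K+u$, with one heavy edge $e$ at $u$ added to
$J_K$, is a piece of value at least $\val(K)$.
\end{lemma}
\begin{proof}
Let $z$ be the mate of $u$. Adding $e$ to a solution of $G/(K+u)$ has the effect
of subdividing the light edge $kz$ by $u$. The result is therefore a solution of
$G/K$. The value changes by $3-5+2d(u)\ge0$.
\end{proof}

A \emph{basic piece} is a 2-edge-connected subgraph with at least two vertices,
possibly with one absorbed leaf. A piece $K$ is
\begin{itemize}[itemsep=1pt]
\item \emph{anchored} if $r\notin K$ and a light edge joins $K$ to the component
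of $G-K$ that contains $r$;
\item \emph{open} if a light edge joins $K$ to a component of $G-K$ with at least
two vertices.
\end{itemize}

\begin{lemma}[contraction identity]\label{lem:identity}
Contracting a piece $K$ with $|K|\ge2$ is a reduction of price $|J_K|$ and gain
\[
 \val(K)+\begin{cases}
 6-w(r),&r\in K,\\
 3,&K\text{ is anchored},\\
 0,&\text{otherwise}.
 \end{cases}
\]
\end{lemma}
\begin{proof}
Since $G$ has no cut vertex, the blocks of $G/K$ are induced by the sets $U+k$,
where $U$ is a component of $G-K$. The restriction of $x$ to each is feasible.
Root the block at $r$ if $r\in U$, and at $k$ otherwise.

The LP cost falls by $\mu(K)$, and vertices outside $K$ keep their weights. If
$r\in K$, the weight term falls by $w(K)-w(r)$. If $r\notin K$, then $k$ is
counted only in the block containing $r$. Its weight there is three if $K$ is
anchored and six otherwise.
\end{proof}

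Absorption lets us assume the following condition.
\begin{enumerate}[label=(H)]
\item Every leaf $u\ne r$ whose mate is not $r$ has at least two heavy neighbors.
\end{enumerate}

\begin{lemma}[leaves of degree two]\label{lem:degree-two}
A simple rooted block that violates \textup{(H)} has a reduction of nonnegative
gain.
\end{lemma}
\begin{proof}
Let $a$ be the only heavy neighbor of the offending leaf $u$. By simplicity, $a$
is not the mate of $u$. Absorbing $u$ into $\{a\}$ gives a piece of value at
least $w(a)-6\ge-3$. If $a=r$, its gain is nonnegative by
Lemma~\ref{lem:identity}. Otherwise $G-\{a,u\}$ contains $r$ and is connected,
because $u$ has degree one in the connected graph $G-a$. The light edge at $u$
then anchors the piece.
\end{proof}

The next two sections prove the following statement. It tolerates parallel edges
at the root, because it will also be applied to blocks rooted at a contracted
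vertex.

\begin{theorem}[local trichotomy]\label{thm:local}
Let $G$ be a rooted block with at least three vertices such that $G-r$ is simple
and \textup{(H)} holds. In polynomial time one can find one of the following:
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item a basic piece of value at least $0$, or an anchored basic piece of value at
least $-3$;
\item an open basic piece of value at least $-2$;
\item a reduction of gain at least $2$.
\end{enumerate}
\end{theorem}

\section{Paths of maximum score}\label{sec:paths}

In this section and the next, $G$ satisfies the hypotheses of
Theorem~\ref{thm:local}, and we suppose that none of its outcomes exists. We
derive a contradiction. Appendix~\ref{app:technical} turns the argument into an
algorithm. The supposition has four consequences.
\begin{enumerate}[label=(A\arabic*),itemsep=1pt]
\item Every basic piece has value less than $0$, and less than $-3$ if it is
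anchored.
\item Every cycle through $r$ has value less than $-1$.
\item If a cycle $C$ has value at least $-2$, then a vertex off $C$ with a light
edge to $C$ has all its neighbors on $C$.
\item Let $C$ be a cycle of value at least $-2$. Let $u\notin C$ be a leaf whose
heavy neighbors lie on $C$ and whose mate $z$ does not. Then $z$ is a leaf and
its heavy neighbors lie on $C$.
\end{enumerate}
Here (A2) follows from Lemma~\ref{lem:identity}, and (A3) says that $C$ is not
open. For (A4), the piece $C+u$ is not open, so it contains every neighbor of
$z$. Moreover, $z$ has no light edge to $C$, by (A3) and because $u\notin C$.

A path $P$ starting at $r$ is \emph{admissible} if each of its non-bare vertices
meets a light edge of $P$. ``Earlier'' means closer to $r$ along $P$, and
$P[a,b]$ is the subpath from $a$ to $b$. Deleting the heavy edges of $P$ leaves
its \emph{segments}. We number them $S_1,S_2,\ldots$ \emph{from the end}, and
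write $p_i$ and $q_i$ for the first and last vertices of $S_i$:
\[
 r\ \cdots\ \underbrace{p_3\cdots q_3}_{S_3}\ -\
 \underbrace{p_2\cdots q_2}_{S_2}\ -\ \underbrace{p_1\cdots q_1}_{S_1}.
\]
A segment is \emph{short} if it is a bare vertex or a single light edge, and
\emph{long} otherwise. Put $\sigma_i:=w(S_i)-5$. This is one for a short segment
and at least four for a long one. The \emph{score} of $P$ is $\sum_i\sigma_i$.
Let $s^*$ be the maximum score of an admissible path, and call an admissible path
of score $s^*$ \emph{best}.

The \emph{depth} of a vertex $a\in S_i$ is
\[
 \rho(a):=\begin{cases}
 \sigma_1+\dots+\sigma_i,&a=p_i,\\
 \sigma_1+\dots+\sigma_{i-1}+1+3\,|E(P[a,q_i])|,&a\ne p_i.
 \end{cases}
\]
Depth does not decrease towards the root. We have $\rho(a)=i$ if
$S_1,\dots,S_{i-1}$ are short and, in addition, $S_i$ is short or $a=q_i$. In all
other cases $\rho(a)\ge i+3$.

Call $a\in S_i$ an \emph{exit} if it is bare or $a\ne p_i$. For an exit $a$, the
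path $P[r,a]$ is admissible and
\begin{equation}\label{eq:prefix}
 \score(P[r,a])=\score(P)-\rho(a)+1.
\end{equation}

Paths are written as vertex sequences, and cycles as sequences in parentheses.
If $S_i$ is bare, then $p_iq_i$ in a sequence stands for one vertex. For a path
$Q$ with $h$ heavy edges, put $\lambda(Q):=w(Q)-5h$. Suppose that $Q$ is disjoint
from $P[a,b]$, where $a=b$ is allowed, and that two heavy edges join the ends of
$Q$ to $a$ and $b$. The resulting cycle $B$ satisfies
\begin{equation}\label{eq:splice}
 \val(B)=\lambda(P[a,b])+\lambda(Q)-16+2\mu(B).
\end{equation}

\begin{lemma}[closing inequality]\label{lem:closing}
Let $P$ be admissible and let $q_1\sim a$ with $a\in P$. Let $C$ be the
\emph{closing cycle at $a$}, formed by $P[a,q_1]$ and a heavy edge $q_1a$. Then
\begin{equation}\label{eq:closing}
 \rho(a)+2\mu(C)<6.
\end{equation}
If $a$ is first in its segment, then $\val(C)=\rho(a)-6+2\mu(C)$.
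\end{lemma}
\begin{proof}
The formula for $\val(C)$ follows from the definitions. If $a$ is not first in
its segment, the value is $\rho(a)-9+2\mu(C)$, and the light edge of $P$ that
precedes $a$ anchors $C$. In both cases (A1) gives~\eqref{eq:closing}.
\end{proof}

A vertex off $P$ \emph{hangs at $p_i$} if it has a light edge to $p_i$ and
$S_1,\dots,S_i$ are short. In that case $S_i$ is an edge.

\begin{lemma}[ends of nearly best paths]\label{lem:end}
Let $P$ be admissible with score at least $s^*-2$. Then $q_1$ is bare or a leaf.
Every neighbor of $q_1$ off $P$ begins a short segment that extends $P$, or hangs
at $p_1$ or $p_2$. If $P$ is best, then $S_1$ is short.
\end{lemma}
\begin{proof}
Suppose that $q_1$ has a light edge that is not an edge of $P$. If it leaves $P$,
appending it raises the score by three, which is impossible. If it ends at
$a\in P$, the computation in Lemma~\ref{lem:closing}, with one heavy edge fewer,
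gives $\rho(a)+5<6$. This is also impossible. So $q_1$ is bare or a leaf.

Let $t\notin P$ be a neighbor of $q_1$, necessarily a heavy one. If $t$ is bare
or has a light neighbor off $P$, then $P$ extends by a short segment. Otherwise
$t$ has a light neighbor $a\in P-q_1$. If $a=q_i$, follow $P[r,a]$, then $t$, and
then $P$ backwards from $q_1$ to $p_{i-1}$. This raises the score by three. Hence
$a$ is not last in its segment. The computation in Lemma~\ref{lem:closing},
applied to the cycle through $P[a,q_1]$ and $t$, gives $\rho(a)+3<6$. Thus $t$
hangs at $p_1$ or $p_2$.

Finally, suppose that $P$ is best and $S_1$ is long. Then every neighbor of $q_1$
lies on $P$ and has depth at least four. The closing cycle at the earliest heavy
neighbor has $\mu\ge1$, contrary to~\eqref{eq:closing}.
\end{proof}

\section{A classification of path ends}\label{sec:ends}

\subsection{Hanging neighbors}

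\begin{lemma}[hanging at the last segment]\label{lem:hang1}
For a best path, no neighbor of $q_1$ hangs at $p_1$.
\end{lemma}
\begin{proof}
Write $v=p_1$ and $y=q_1$, and suppose that $z\sim y$ hangs at $v$. Call the part
of $P$ before $v$ the prefix, and put $\varphi:=x(yz)$. The triangle $T=(vyz)$
has value $-2+2\mu(T)$. By (A1), $\varphi<1$ and $v$ has no light edge to the
prefix. Every light neighbor of $v$ can therefore replace $y$ as the end of a
best path, and is a leaf. In particular, $y$ and $z$ play symmetric roles. By
(A3), a third light neighbor $t$ of $v$ has all its neighbors on $T$.

Suppose $v=r$. If such a $t$ exists, it is adjacent to $y$ or $z$, because $G-r$
is connected. By~\eqref{eq:degree}, one of the triangles $(rty)$, $(rtz)$ exists
and has $\mu\ge1/2$. If no such $t$ exists, all neighbors of $y$ lie on $T$ by
Lemma~\ref{lem:end}, so $\mu(T)\ge1$. Both conclusions contradict (A2). Hence
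$v\ne r$.

If $t$ exists, (H) now gives $t\sim y$ and $t\sim z$. Applying (A3) to $(vty)$
and $(vtz)$ shows that $v$ separates $\{t,y,z\}$ from $r$, which is impossible.
So $y$ and $z$ are the only light neighbors of $v$.

\emph{The remaining neighbors of $y$ and $z$.}
If a neighbor $s$ of $y$ hangs at $p_2$, then $P[r,p_2]\,s\,y\,v\,z$ has score
$s^*+3$. So the remaining neighbors of $y$ lie on the prefix, and there is at
least one because $\varphi<1$. Suppose that such a neighbor $a$ is an exit. Then
$\rho(a)\le5$ by~\eqref{eq:closing}. By~\eqref{eq:prefix}, the path
$P[r,a]\,y\,v\,z$ has score $s^*+5-\rho(a)\ge s^*$. Its last segment is long,
contrary to Lemma~\ref{lem:end}. The same holds for $z$. Hence every prefix
neighbor of $y$ or $z$ is a non-bare vertex $p_i$ with $i\ge2$.

Let $a$ be the earliest of these neighbors. If it is the only one, put $b:=a$.
Otherwise name $y$ and $z$ so that $y\sim a$ and $z$ has a prefix neighbor other
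than $a$, and let $b$ be the earliest such neighbor. Let $B$ be the cycle formed
by $P[a,b]$ and $z\,v\,y$. With $\Delta:=\rho(a)-\rho(b)$,
equation~\eqref{eq:splice} gives
\[
 \val(B)=\Delta-4+2\mu(B).
\]

We claim that $\val(B)\ge-2$. If $a=b$, then $\mu(B)\ge d(y)\ge1$. If $a\ne b$,
then $\Delta\ge1$, and it suffices to show $\mu(B)\ge1/2$. If this fails, $z$
sends more than $1/2$ to prefix vertices after $b$. In particular,
$\rho(b)\ge3$. The closing cycle at $b$ of the best path ending in $z$ then has
value more than $-2$. The vertex $y$ has a light edge to this cycle and the
neighbor $a$ off it, contrary to (A3). This proves the claim.

By (A3), the successor of $b$ on $P$ has all its neighbors on $B$. Its own
successor must therefore be $v$. Thus $b=p_2$, the segment $S_2$ is an edge, and
all neighbors of $q_2$ lie on $B$. By Lemma~\ref{lem:end}, $q_2$ is a leaf. As an
exit, it is adjacent to neither $y$ nor $z$. The cycle $B$ now contains all
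neighbors of $y$ and $z$, so $\mu(B)\ge2-\varphi>1$, and (A1) gives
$\Delta\le1$.

\emph{Case $\Delta=1$.}
Here $a=p_3$ and $S_3$ is an edge. By (H), $q_2\sim q_3$ or $q_2\sim p_3$. In the
first case, $P[r,q_3]\,q_2\,p_2\,z\,v\,y$ has score $s^*+3$. In the second, the
cycle $(p_3\,q_2\,p_2\,z\,v\,y)$ has value $-3+2\mu$ with
$\mu\ge d(q_2)+d(y)\ge2$, contrary to (A1).

\emph{Case $\Delta=0$.}
The only neighbors of $q_2$ are $p_2$ and $v$, so (H) and the simplicity of $G-r$
force $p_2=r$. Since $\val(B)\ge-2\varphi$, (A2) gives $\varphi>1/2$. Delete all
heavy edges between $r$ and $q_2$, and raise $x(q_2v)$ to one. This does not
increase $\Phi$, because $d(q_2)\ge1$.

The new vector is feasible. The cut around $q_2$ has value two. For any other
cut, move $q_2$ to the side of $r$. This does not increase the new value of the
cut, and afterwards the cut contains no deleted edge. We may now absorb $q_2$
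into $T$. The resulting piece is anchored and has value at least
$-2+2\varphi>-1$. Contracting it gives outcome (c), a contradiction.
\end{proof}

\begin{lemma}[hanging at the preceding segment]\label{lem:hang2}
For a best path, no neighbor of $q_1$ hangs at $p_2$.
\end{lemma}
\begin{proof}
Write $v=p_2$ and $y=q_2$, and suppose that $t\sim q_1$ hangs at $v$. Again call
the part of $P$ before $v$ the prefix. The cycle $C=(v\,y\,p_1\,q_1\,t)$ has
value $-1+2\mu(C)$. By (A1) and (A2), we have $\mu(C)<1/2$ and $v\ne r$, and $v$
has no light edge to the prefix. The path $P[r,v]\,t\,q_1\,p_1$ is also best. By
Lemma~\ref{lem:end}, neither $p_1$ nor $q_1$ has a light edge to $v$, and every
light neighbor of $v$ is a leaf.

Suppose that $v$ has a third light neighbor $s$. Its neighbors lie on $C$ by
(A3). If $s\sim t$, then $y$ violates (A3) for the triangle $(vst)$. If
$s\sim y$, then $t$ violates (A3) for $(vsy)$. So the heavy neighbors of $s$ lie
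in $S_1$. Replacing $t$ or $y$ by $s$ in $C$ gives a cycle of value at least
$-1+2d(s)>0$. Hence $s$ does not exist.

By Lemmas~\ref{lem:end} and~\ref{lem:hang1}, $t$ is the only neighbor of $q_1$
off $P$. So $q_1$ sends more than $1/2$ to the prefix, and its earliest neighbor
$a$ has $3\le\rho(a)\le4$. Put $Q:=t\,v\,y\,p_1\,q_1$. No exit $b$ on the prefix
with $\rho(b)\le4$ is adjacent to $t$ or $q_1$, since appending $Q$ or its
reverse to $P[r,b]$ would give score $s^*+6-\rho(b)$.

In particular, $a$ is not an exit, so the closing cycle at $a$ has value more
than $-2$. By (A3), it contains all neighbors of $t$. Thus $t$ also has a prefix
neighbor, and all prefix neighbors of $t$ and $q_1$ lie in $\{p_3,p_4\}$. We can
therefore join the ends of $Q$ to a single vertex, or to the two ends of
$P[p_4,p_3]$, so that the resulting cycle contains all neighbors of $t$ and
$q_1$. It has $\mu\ge2-x(tq_1)>3/2$. By~\eqref{eq:splice}, its value is at least
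$3+10-16+2\mu>0$, contrary to (A1).
\end{proof}

\subsection{The last three segments}

\begin{lemma}[terminal structure]\label{lem:structure}
Every best path $P$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
\item $S_1$ and $S_2$ are edges. The heavy neighbors of $q_1$ are $p_2$ and one
or both of $p_3,q_3$. Those in $S_3$ have depth three.
\item The closing cycle $Z(P)$ at the earliest neighbor of $q_1$ has three heavy
edges and satisfies $\mu(Z(P))<3/2$. In particular, $x(q_2p_1)<1/2$.
\item If $q_1\sim q_3$, then $P^*:=P[r,q_3]\,q_1\,p_1\,q_2\,p_2$ is best and
$x(q_1p_2)>1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:end}, \ref{lem:hang1} and~\ref{lem:hang2}, the end of any best
path has all its neighbors on that path. Every vertex of $G$ has at least two
neighbors and $S_1$ is short, so $P$ has at least two segments.
By~\eqref{eq:degree} and~\eqref{eq:closing}, $q_1$ is not bare and its neighbors
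have depth at most three.

Suppose $q_1\sim q_2$. Reversing $S_1$ gives another best path, so $p_1$ is also
a leaf with all its neighbors on $P$. Take the earliest neighbor of $p_1$ or
$q_1$, and close the corresponding path there. The cycle encloses
$\delta(\{p_1,q_1\})$, which consists of heavy edges. Then $\mu\ge2$ and
$\rho\ge2$, contrary to~\eqref{eq:closing}.

By (H), $q_1$ thus has at least two heavy neighbors among $p_2,q_3,p_3$, and it
has no others. One of them lies in $S_3$ and has depth three. Hence $S_2$ is
short, and~\eqref{eq:closing} gives (ii).

If $q_1\not\sim q_3$, then $q_1\sim p_2$. If $q_1\sim q_3$, then $P^*$ is best,
so $p_2$ is a leaf whose neighbors lie in $S_1\cup S_2\cup S_3$. The longer of
$Z(P)$ and $Z(P^*)$ contains all neighbors of $q_1$ and $p_2$. Therefore
$2-x(q_1p_2)<3/2$, which proves (iii). In both cases $q_1\sim p_2$, so
$p_2\ne q_2$ and (i) follows.
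\end{proof}

From now on, for a best path $P$, write
\[
 y:=q_2,\qquad z:=p_1,\qquad \varphi:=x(yz)<\tfrac12,\qquad Z:=Z(P).
\]
The path $P[r,y]$ has score $s^*-1$, so $y$ is a leaf. Depths on $P[r,y]$ are one
less than on $P$.

\begin{lemma}[the preceding end]\label{lem:second}
All neighbors of $y$ lie on $P$ and have depth at most five. Moreover, $y$ sends
more than $1/2$ to the vertices of $P$ before $Z$.
\end{lemma}
\begin{proof}
Suppose $y\sim t\notin P$. Apply Lemma~\ref{lem:end} to $P[r,y]$. Either $t$
hangs at $p_2$ or $p_3$, or there is a best path $P':=P[r,y]\,t\,u$ with last
segment $tu$. In the latter case $u$ is a leaf with mate $t$, so
$u\notin\{z,q_1\}$, and $u\sim p_2$ by Lemma~\ref{lem:structure}.

First assume $q_1\sim q_3$. As the end of $P^*$, the vertex $p_2$ has no neighbor
off $P$. So $t$ hangs at $p_3$. Then $P[r,p_3]\,t\,y\,p_2\,q_1\,z$ is best. Its
last heavy edge has value $x(p_2q_1)>1/2$, contrary to
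Lemma~\ref{lem:structure}(ii).

Hence the heavy neighbors of $q_1$ are $p_2$ and $p_3$, the segment $S_3$ is an
edge, and $Z=(p_3\,q_3\,p_2\,y\,z\,q_1)$ has value at least $-1$. If $P'$ exists,
the preceding paragraph applied to $P'$ shows that the heavy neighbors of $u$ are
also $p_2$ and $p_3$. In every case $t$ is a leaf whose heavy neighbors lie on
$Z-q_1$. This follows from (A4) if $P'$ exists, and from Lemma~\ref{lem:end} and
(A3) if $t$ hangs.

\emph{Case 1: $P'$ exists.}
We have $2-x(tz)\le\mu(Z(P'))<3/2$, so $x(tz)>1/2$. The cycle
$(p_3\,q_3\,p_2\,u\,t\,z\,q_1)$ has value $-5+2\mu$, where
$\mu\ge d(u)+d(q_1)+x(tz)>5/2$. This contradicts (A1).

\emph{Case 2: $t$ hangs at $p_3$.}
The cycle $(p_3\,q_3\,p_2\,y\,t)$ has value at least $-1+2(1-x(tz))$, so again
$x(tz)>1/2$. The cycle $(p_3\,q_3\,p_2\,q_1\,z\,t)$ has value $-3+2\mu$, where
$\mu\ge d(q_1)+x(tz)>3/2$. This contradicts (A1).

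\emph{Case 3: $t$ hangs at $p_2$.}
By (H), $t$ is adjacent to $q_3$, $p_3$, or $z$. If $t\sim q_3$, then
$P[r,q_3]\,t\,p_2\,y\,z\,q_1$ has score $s^*+3$. If $t\sim p_3$, then
$(p_3\,t\,p_2\,y\,z\,q_1)$ has value at least $-3+2(d(t)+d(q_1))>0$, since
neither $t$ nor $q_1$ is adjacent to $q_3$. If $t\sim z$, then $(p_2\,y\,z\,t)$
has value at least $-2$, and $q_1$ violates (A3) because $q_1\sim p_3$.

So all neighbors of $y$ lie on $P$. Since $\mu(Z)<3/2$, $d(q_1)\ge1$, and
$y\not\sim q_1$, the vertex $y$ sends less than $1/2$ into $Z$. It therefore
sends more than $1/2$ to earlier vertices. Applying~\eqref{eq:closing} to
$P[r,y]$ gives the depth bound.
\end{proof}

\subsection{The two remaining configurations}

\begin{lemma}[no closing edge at $p_3$]\label{lem:triple}
No best path has $q_1\sim p_3$.
\end{lemma}
\begin{proof}
Suppose $q_1\sim p_3$. Then $S_3$ is short, possibly bare, and $Z$ has vertex set
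$S_1\cup S_2\cup S_3$. Deleting $yz$ from $Z$ leaves the path
\[
 Q:=y\,p_2\,q_3\,p_3\,q_1\,z,\qquad \lambda(Q)=8.
\]
If $y\sim q_4$, then $P[r,q_4]\,Q$ is best. By Lemma~\ref{lem:structure}, $z$ is
then a leaf with all its neighbors on $Z$, which gives $\mu(Z)\ge2$. So
$y\not\sim q_4$. By Lemma~\ref{lem:second}, the neighbors of $y$ before $Z$ lie
in $\{p_4,q_5,p_5\}$, and $S_4$ is short. Let $a$ be the earliest of them.

\emph{Case 1: $a$ is first in its segment.}
The closing cycle of $P[r,y]$ at $a$ has value more than $3-6+1=-2$, and it
contains the heavy neighbors of $q_1$. By (A4), $z$ is a leaf whose heavy
neighbors lie on $P[a,y]$. Since $\mu(Z)<2$, one of them lies before $Z$. Let $b$
be the latest such neighbor.

The cycle $B$ formed by $P[a,b]$ and $Q$ has $\mu(B)\ge d(z)+d(q_1)\ge2$ and
\[
 \val(B)=\lambda(P[a,b])-8+2\mu(B).
\]
Here $\lambda(P[a,b])\ge4$ unless $a=b$ is a non-bare vertex. By (A1) we are in
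this exceptional case, so $\val(B)=-5+2\mu(B)\ge-1$. If $a=p_4$, then
$x(ya)>1/2$, so $\mu(B)>5/2$, contrary to (A1). If $a=p_5$, then $q_5$ violates
(A3), because its neighbor $p_4$ is not on $B$.

\emph{Case 2: $a=q_5\ne p_5$.}
The path
\[
 P':=P[r,q_5]\,y\,p_2\,q_3\,p_3\,q_4\,p_4
\]
has score $s^*-1$. Its end $p_4$ is adjacent to $q_5$, which has depth four on
$P'$. Let $Y$ be the closing cycle of $P'$ at the earliest neighbor of $p_4$.
By~\eqref{eq:closing}, $\mu(Y)<1$. So $p_4$ has a neighbor $z'$ off $P'$.

The vertex $z'$ has no light edge to $q_3$ or $q_4$. Otherwise $P[r,q_3]\,z'$ or
$P[r,q_4]\,z'$ would have score at least $s^*$ and a long last segment. By
Lemmas~\ref{lem:end} and~\ref{lem:structure}, $P'$ extends to a best path
$P'':=P'\,z'\,u$, where $u$ is a leaf with mate $z'$ and with heavy neighbors in
$S_3\cup S_4$.

The segment $z'u$ is disjoint from $S_1$. Indeed, $z'\ne q_1$ because
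$q_1\not\sim p_4$. If $z'=z$, then $P[r,y]\,z\,u$ is best, so $u\sim p_2$,
although $p_2\notin S_3\cup S_4$. Finally, $u\in S_1$ would force its mate $z'$
into $S_1$.

Put $\varphi':=x(p_4z')$ and $\psi:=x(yp_4)$. By Lemma~\ref{lem:second} for $P$
and for $P''$, the cycle $Y$ encloses all heavy edges at $y$ and $p_4$ except
$yz$ and $p_4z'$. Hence
\[
 1>\mu(Y)\ge(1-\varphi)+(1-\varphi')-\psi,
\]
that is, $\varphi+\varphi'+\psi>1$. The cycles $Z$ and $Z(P'')$ meet in $S_3$, so
their union is 2-edge-connected. It consists of five short segments and has at
most six heavy edges. It encloses mass at least
$d(q_1)+d(u)+\varphi+\varphi'+\psi>3$. Its value exceeds $30-6-30+6=0$, contrary
to (A1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take a best path $P$. By Lemmas~\ref{lem:structure} and~\ref{lem:triple}, the
heavy neighbors of $q_1$ are $p_2$ and $q_3\ne p_3$. The same lemmas for $P^*$
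show that the heavy neighbors of $p_2$ are $q_1$ and $q_3$. Passing from $P$ to
$P^*$ exchanges $y$ with $z$ and $p_2$ with $q_1$, so the situation is symmetric.

Put $\theta:=x(p_2q_1)$. The cycle $Z=(q_3\,p_2\,y\,z\,q_1)$ satisfies
$2-\theta+\varphi\le\mu(Z)<3/2$, so
\begin{equation}\label{eq:theta}
 \theta>\varphi+\tfrac12.
\end{equation}
Let $Q:=y\,p_2\,q_1\,z$, so that $\lambda(Q)=7$. Neither $y$ nor $z$ is adjacent
to $q_3$. Otherwise appending $Q$ or its reverse to $P[r,q_3]$ would give a best
path whose last heavy edge has value $\theta>1/2$. By Lemma~\ref{lem:second}, all
heavy edges at the leaves $y$ and $z$, apart from $yz$, end in
\[
 W:=\{v\in P:\ v\text{ is earlier than }q_3,\ \rho(v)\le5\}
 \subseteq\{p_5,q_5,p_4,q_4,p_3\}.
\]
Each of $y$ and $z$ sends more than $1/2$ to $W$.

Let $a$ and $a'$ be the earliest and latest vertices of $W$ adjacent to $y$ or
$z$. By symmetry we may assume that $y\sim a$, and that $z\sim a'$ if both $y$
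and $z$ are adjacent to $a$. Let $b$ be the latest neighbor of $z$ in $W$. Let
$B$ be the cycle formed by $P[a,b]$ and $Q$, and let $h$ be the number of heavy
edges on $P[a,b]$. Counting weights gives
\[
 \lambda(P[a,b])=h+3\cdot\mathbf 1[a\text{ is first in its segment}]
 +3\cdot\mathbf 1[b\text{ is last in its segment}].
\]
If $a$ is not first in its segment, then $B$ is anchored. So (A1)
and~\eqref{eq:splice} give, in all cases,
\begin{equation}\label{eq:last}
 h+3\cdot\mathbf 1[b\text{ is last in its segment}]+2\mu(B)<6.
\end{equation}
Since $\mu(B)\ge d(z)+\theta>3/2$, the vertex $b$ is not last in its segment.
Thus $b=p_j$, where $S_j$ is an edge and $3\le j\le5$.

\emph{Case $b=a'$.}
The cycle $B$ contains all neighbors of $y$ and $z$, so
$\mu(B)\ge2-\varphi+\theta>5/2$ by~\eqref{eq:theta}. Then~\eqref{eq:last} forces
$h=0$. Hence $a=b$ and $\val(B)=-6+2\mu(B)>-1$. By (A2), $b\ne r$. By (A3), all
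neighbors of $q_j$ lie on $B$, including $p_{j-1}$. So $j=3$. The vertex $q_3$ is
a leaf by Lemma~\ref{lem:end}, and its heavy neighbors are $p_2$ and $q_1$.
Therefore $\mu(Z)\ge d(q_3)+\theta>3/2$, a contradiction.

\emph{Case $b\ne a'$.}
Here $z\not\sim a'$, so $z\not\sim a$ by our choice of names. Thus $b$ lies
strictly between $a$ and $a'$, which means that $b=p_4$ and $a\in S_5$.

Suppose that $z$ has another neighbor in $W$. It must be $q_5$, and
$a=p_5\ne q_5$. Then $\val(B)=-5+2\mu(B)>-2$, and $q_4$ violates (A3) because its
neighbor $p_3$ is not on $B$.

Hence $x(zp_4)>1/2$. The cycle $(p_4\,q_4\,p_3\,q_3\,q_1\,z)$ has value more than
$-2$ and contains both heavy neighbors of the leaf $p_2$. The mate $y$ of $p_2$
has the heavy neighbor $a$ off this cycle. This contradicts (A4), so one of the
three outcomes exists.
\end{proof}

\section{Open pieces repay their deficit}\label{sec:open}

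Contracting the piece in outcome (b) may lose two units of potential. We
therefore postpone the contraction and first search the component into which the
piece opens.

\begin{lemma}[repayment]\label{lem:repay}
Let $G$ be a simple rooted block satisfying \textup{(H)}. Let $K$ be a piece with
$|K|\ge2$ and $\val(K)\ge-2$. Suppose that a light edge joins $K$ to a component
$U$ of $G-K$ with $r\notin U$ and $|U|\ge2$. Then a reduction of $G$ with
nonnegative gain can be found in polynomial time.
\end{lemma}
\begin{proof}
We use induction on $|U|$. Contracting $K$ has gain at least $-2$ and produces a
block $B$ on $U+k$, rooted at $k$. We are therefore done as soon as we find a
reduction of $B$ with gain at least two. The block $B$ has at least three
vertices, $B-k$ is simple, and $k$ has weight three in $B$.

Suppose that $B$ violates (H) at a leaf $u\in U$ with mate $z\in U$. Since $G$
satisfies (H), the only heavy neighbor of $u$ in $B$ is $k$. If $|U|\ge3$, absorb
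$u$ into $K$. The set $U-u$ is connected and is joined to $K+u$ by the light edge
$uz$, so induction applies. If $U=\{u,z\}$, the light edge from $K$ ends at $z$.
The triangle $(kzu)$ then has value at least $9-6-5+2=0$ in $B$, and hence gain
at least three.

Otherwise apply Theorem~\ref{thm:local} to $B$. Outcome (c) finishes the proof.
So let $L$ be the basic piece from outcome (a) or (b).

\emph{Case $k\in L$.}
If $\val(L)\ge0$, contracting $L$ in $B$ has gain at least three. Otherwise $L$
is open and has value at least $-2$. The set $K':=K\cup(L-k)$, with the edges
$J_K\cup J_L$, is a piece of $G$, and
\[
 \val(K')=\val(K)+\val(L)+3\ge-1.
\]
The component that makes $L$ open is a component of $G-K'$ properly contained in
$U$. Apply induction.

\emph{Case $k\notin L$.}
Then $L$ is also a basic piece of $G$, with the same value. If this value is
nonnegative, contract $L$ in $G$. If $L$ is anchored in $B$, then it is anchored
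in $G$, because $G-U$ is connected and contains $K$ and $r$. Again contract $L$
in $G$. In the remaining case, $L$ has value at least $-2$, and the component
that makes it open avoids $k$. That component is a component of $G-L$ properly
contained in $U$. Apply induction with $L$ in place of $K$.

Each step makes at most one recursive call, so there are at most $|U|$ steps.
\end{proof}

\begin{lemma}[progress]\label{lem:progress}
For every simple rooted block with at least three vertices, a reduction of
nonnegative gain can be found in polynomial time.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:degree-two} we may assume (H), so Theorem~\ref{thm:local}
applies. Outcome (c) is such a reduction. Outcome (a), and outcome (b) with an
anchored piece, give one by Lemma~\ref{lem:identity}. An open piece of value at
least $-2$ that is not anchored satisfies the hypotheses of
Lemma~\ref{lem:repay}.
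\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:potential}]
We follow Definition~\ref{def:alg} and use induction on $|V|$. Let $|V|=2$. With
no light edge, two heavy edges suffice and $\Phi\ge6+4$. With one light edge, one
heavy edge suffices and $\Phi\ge3+2$. With more light edges, nothing is bought.
The required heavy edges exist because $x\le1$.

Let $|V|\ge3$. Two parallel light edges form a cycle of nonnegative value, so
contracting them has nonnegative gain. If there are none, Lemma~\ref{lem:simple}
makes the graph simple without increasing $\Phi$, and Lemma~\ref{lem:progress}
gives a reduction of nonnegative gain. If the reduction has price $j$ and
produces the blocks $B_i$, induction yields a solution $J$ with
\[
 5|J|\le5j+\sum_i\Phi(B_i)\le\Phi(G).
\]
By~\eqref{eq:size}, at most $|V|-1$ reductions are performed in total.
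\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every cut of a block of the input is also a cut of the input, so $x^*$ restricts
to a feasible vector on each block $B$. Let $c_B$ be its cost. The light edges of
$B$ form a matching, so~\eqref{eq:degree} gives $w(v)\le3d(v)$ for every vertex,
with both sides computed in $B$. The root has weight at least three. Therefore
\[
 \Phi(B)\le(6c_B-3)+2c_B=8c_B-3.
\]
The union of solutions of the blocks is a solution of the input. Summing the
bound of Theorem~\ref{thm:potential} over the blocks gives
$5\ALG\le8c(x^*)-3$.
\end{proof}

\section{Forest augmentation at the minimum LP value}\label{sec:fap}

In the \emph{Forest Augmentation Problem} (FAP), the light edges form an
arbitrary forest $F$. The matching assumption entered our proof only through
$w(v)\le3d(v)$, so it is enough to count the vertices where this can fail. The
suppression step and the degree count below follow~\cite[Section~9]{AM}.

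\begin{corollary}[FAP]\label{cor:fap}
Let $x^*$ be an optimum of~\eqref{eq:lp}, equal to one on $F$, for a FAP instance
with at least two vertices. Let $\iota$ count the vertices that meet at least two
light edges and at least three edges of the support of $x^*$. A solution of size
at most
\[
 \frac85\,c(x^*)+\frac35\,\iota-\frac35
\]
can be found in polynomial time. If $c(x^*)$ equals the number of components of
$(V,F)$, then $\iota=0$.
\end{corollary}
\begin{proof}
Restrict to the support. Suppress every vertex that meets exactly two edges, both
light. No loop arises, because $F$ is a forest. The vector stays feasible, and
solutions lift back by subdivision. Exactly $\iota$ of the remaining vertices
meet two or more light edges.

Choose a bare vertex or leaf $r$, and root each block at its vertex closest to
$r$. Every vertex $v\ne r$ is a non-root vertex of exactly one block. Its weight
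there is at most $3d(v)$, unless it meets two light edges of that block, in which
case its weight is three. The total potential is thus at most
\[
 3\bigl(2c(x^*)-d(r)\bigr)+3\iota+2c(x^*)\le8c(x^*)+3\iota-3.
\]
Now apply Theorem~\ref{thm:potential}.

If $c(x^*)=|V|-|F|$, then $x^*(E)=|V|$, so every singleton cut is tight. A vertex
with two light edges then meets no other support edge.
\end{proof}

\section{Discussion}\label{sec:discussion}

Two features of the argument may help with other augmentation problems.

\paragraph{Let the induction leave the class of matchings.}
Absorbing a leaf costs nothing in the potential, but it can create a vertex with
several light edges. Allowing such vertices is what provides condition (H), and
with it the second neighbor that the reroutings need.

\paragraph{Postpone a contraction that falls slightly short.}
An open piece need not be affordable. It does identify a smaller region in which
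the search can continue with a credit at the root. This is why the classification
can stop at value $-2$.

\medskip
The integrality gap of the cut LP for MAP now lies between $4/3$ and $8/5$. In
our accounting, a cycle through four short segments that encloses one unit of LP
mass has value exactly zero. A smaller ratio by this method would require
examining these cycles too. We do not know whether a uniform argument for all
cycle lengths can reach $3/2$. It also remains open whether the term $\iota$ in
Corollary~\ref{cor:fap} can be replaced by a multiple of the amount by which the
LP value exceeds the number of free components.

\appendix
\section{Technical completeness and boundary cases}\label{app:technical}

\paragraph{Running time of Theorem~\ref{thm:local}.}
The algorithm does not need a path of globally maximum score. Start with the path
consisting of $r$, together with one light edge at $r$ if there is one. Follow
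Sections~\ref{sec:paths} and~\ref{sec:ends} with $s^*$ equal to the score of the
current path. Every appeal to (A1)--(A4) concerns an explicit piece. If the
asserted property fails, that piece gives an outcome. Every appeal to the
maximality of $s^*$ excludes an explicit admissible path of larger score. If that
path exists, restart from it.

Each lemma applies earlier statements to polynomially many explicit paths, and
these applications are nested to constant depth. One pass therefore takes
polynomial time. Since the argument ends in a contradiction, every pass finds an
outcome or restarts. Scores are positive integers of size at most $3|V|$, so
there are at most $3|V|$ passes. All numbers are sums of coordinates of LP
optima, or equal to one, and so have polynomial encoding length.

\paragraph{Parallel edges at the root.}
Two parallel edges count as a cycle. In Theorem~\ref{thm:local}, a heavy edge can
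be parallel to a light edge only at $r$. The proof excludes such a pair only
after establishing that both ends differ from $r$. Inside Lemma~\ref{lem:repay},
the block $B$ is not simplified and its LP is not solved again. A piece of $B$
that avoids $k$ therefore has the same value in $B$ and in $G$.

\paragraph{Zero-valued edges.}
Adjacency refers to all edges of the current graph, including those of value
zero. No step requires an edge of a path or cycle to have positive value.

\paragraph{No repeated edges.}
The edges bought for a piece lie inside it and disappear when it is contracted.
Distinct blocks share no edge. The output is therefore a subgraph of the input.

\end{document}
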